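# The fractional Brezis–Nirenberg problem with mixed boundary conditions: a short proof and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colorado and Ortega stated a three-part theorem on the critical problem for the spectral fractional Laplacian with mixed Dirichlet–Neumann conditions. We give a short proof of parts (1) and (3), with an explicit threshold in (3). The same argument proves part (2) when the Neumann boundary has a point of nonnegative mean curvature. Without a geometric hypothesis, part (2) is false: for every admissible $N$ and $s$ we construct a smooth domain with no positive solution for small $\lambda>0$.

## 1. Introduction

Let $\frac12<s<1$, let $N\ge3$, and let $\Omega\subset\mathbb R^N$ be a smooth bounded domain. Its boundary is split into a closed part $\Sigma_D$ of positive measure and an open part $\Sigma_N$, with a smooth interface $\Gamma$. Let $(\lambda_j,\varphi_j)$ be the $L^2$-normalized eigenpairs of $-\Delta$ with Dirichlet conditions on $\Sigma_D$ and Neumann conditions on $\Sigma_N$. Put
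$$\mathcal H=\Big\{u=\sum a_j\varphi_j:\ \|u\|^2:=\sum\lambda_j^sa_j^2<\infty\Big\},\qquad m=N-2s>1,\quad q=\frac{2N}m,\quad p=q-1 .$$
We study weak solutions $u\in\mathcal H$ of
$$(-\Delta)^su=f(u):=\lambda u+u^p,\qquad u>0\ \text{ in }\Omega. \tag{$P_\lambda$}$$

### Previous results

Colorado and Ortega [CO, Theorem 1.1] assume $N\ge4s$, which forces $N\ge3$. They state that $(P_\lambda)$

1. has no solution for $\lambda\ge\lambda_1^s$;
2. has a solution for $0<\lambda<\lambda_1^s$;
3. has a solution for $\lambda=0$ if the surface measure $|\Sigma_D|$ is small enough.

Their argument uses localized Sobolev constants, cut-off estimates, concentration-compactness and a tightness argument. For (3) it also uses eigenvalue asymptotics along a nested family of Dirichlet sets. Later papers, such as [O, CMOV], build on their results. I know of no other proof and of no correction.

The variational method is that of Brezis and Nirenberg [BN]. For $s=1$, the role of mean curvature in critical Neumann problems goes back to Adimurthi–Mancini [AM] and Wang [W]. Ustinov [U] treated the spectral fractional problem with pure Neumann conditions.

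### Results

Let $H$ be the mean curvature of $\partial\Omega$, positive for a ball. Let $S$ be the sharp fractional Sobolev constant of $\mathbb R^N$, and put $S_*=2^{-2s/N}S$.

**Theorem A.** Let $\frac12<s<1$ and $N\ge3$.

* **(a)** There is no solution for $\lambda\ge\lambda_1^s$.
* **(b)** If $H>0$ at some point of $\Sigma_N$, there is a solution for every $\lambda\in[0,\lambda_1^s)$. This applies whenever $|\Sigma_D|<\alpha_0:=|\{H>0\}|$, and $\alpha_0>0$.
* **(c)** If $N\ge4s$ and $H\ge0$ at some point of $\Sigma_N$, there is a solution for every $\lambda\in(0,\lambda_1^s)$.
* **(d)** In every geometry, there is a solution if $\lambda\ge0$ and $0<\lambda_1^s-\lambda<S_*|\Omega|^{-2s/N}$.

**Theorem B.** Let $\frac12<s<1$ and $N\ge3$. There is $c>0$ such that, for every large $R$, there is a smooth bounded domain on which $(P_\lambda)$ has no solution for $0\le\lambda<c/R$. Its Neumann part is a spherical cap with $H=-1/R$, and $\Gamma$ is a round $(N-2)$-sphere.

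Thus statements (1) and (3) hold in full, and the threshold in (3) depends only on $\Omega$. **Statement (2) is false as written.** I prove it with the added hypothesis in (c), which Theorem B shows cannot be deleted.

The gap is in [CO, Proposition 4.2], where integrals of a bubble centred on the boundary are replaced by half of the whole-space integrals. At concentration scale $\varepsilon$, this omits a curvature term of order $\varepsilon$. Since $2s>1$, that term dominates the gain $\lambda\varepsilon^{2s}$.

Theorem A is proved in Section 3 from a partition of unity, the Brezis–Lieb lemma and one test function. None of the machinery of [CO] listed above is needed. The test function is a bubble truncated at a level and moved by a volume-preserving shear. Truncation cannot increase its energy, and the shear preserves its Lebesgue norms. The longer Section 4 is needed only for the counterexample.

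## 2. Standard tools

Write $Z=(x,y)$ with $x=(x',x_N)\in\mathbb R^N$ and $y\ge0$, and identify $x$ with $(x,0)$. Let $d\mu=\kappa_sy^{1-2s}dx\,dy$, where $\kappa_s$ is the usual extension constant. Let $\mathcal X$ be the space of functions in $H^1(\Omega\times\mathbb R_+,\mu)$ that vanish on $\Sigma_D\times\mathbb R_+$. Put
$$\mathcal E(w,\phi)=\int_{\Omega\times\mathbb R_+}\nabla w\cdot\nabla\phi\,d\mu,\qquad \mathcal E(w)=\mathcal E(w,w).$$
In integrals with respect to $dx$, functions are evaluated at $y=0$.

**(F1) Extension** [CS, ST]. The traces of $\mathcal X$ form $\mathcal H$, and $\|u\|^2=\min\{\mathcal E(w):w\in\mathcal X,\ w(\cdot,0)=u\}$. The unique minimizer, called the extension of $u$, is $w=\sum a_j\varphi_j(x)\vartheta(\sqrt{\lambda_j}\,y)$ for a fixed exponentially decaying function $\vartheta$. Hence
$$\int w^2d\mu=C\sum\lambda_j^{s-1}a_j^2\le C\|u\|_2^2. \tag{1}$$
The equation in $(P_\lambda)$ says that $\mathcal E(w,\phi)=\int f(u)\phi\,dx$ for all $\phi\in\mathcal X$.

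**(F2) Sharp inequality** [L, CS]. On $\mathbb R^{N+1}_+$ we have $S\|V(\cdot,0)\|_q^2\le\int|\nabla V|^2d\mu$. Equality holds for the extension $W$ of $U=c_0(1+|x|^2)^{-m/2}$, where $c_0$ is chosen so that $(-\Delta)^sU=U^p$. It is given by $W(Z)=c\int|Z-z|^{-m}U(z)^p\,dz$. Splitting this integral at $|Z-z|=|Z|/2$, and using $m+1<N$, gives
$$W\le C(1+|Z|)^{-m},\qquad|\nabla_xW|\le C(1+|Z|)^{-m-1},\qquad \lim_{|Z|\to\infty}|Z|^mW=c_0. \tag{2}$$

**(F3) Strong maximum principle** [FKS; JLX, §2.2]. Let $O$ be connected and relatively open in $\{y\ge0\}$. Suppose $V\ge0$ and $\int\nabla V\cdot\nabla\phi\,d\mu\ge0$ for all $0\le\phi\in C_c^\infty(O)$. Then $V\equiv0$, or $V$ has a positive lower bound on each compact subset of $O$.

Finally, let $\int_+$ denote integration over $\{x_N>0,\ y>0\}$, and write $\nabla'=\nabla_{x'}$. If $V$ is radial in $x$, polar coordinates give
$$\int_+(x'\cdot\nabla'V)\,\partial_NV\,d\mu=c_N\int_+|x|\,|\nabla_xV|^2d\mu. \tag{3}$$
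Here $c_N>0$ is the mean of $|\omega'|^2\omega_N$ over the upper unit hemisphere of $\mathbb R^N$. The identity also holds on each shell $\rho_1<|Z|<\rho_2$.

## 3. Proof of Theorem A

Testing the equation with $\varphi_1>0$ gives $(\lambda_1^s-\lambda)\int u\varphi_1=\int u^p\varphi_1>0$. This proves (a).

From now on let $0\le\lambda<\lambda_1^s$, and set
$$Q_\lambda(u)=\|u\|^2-\lambda\|u\|_2^2,\qquad S_\lambda=\inf\{Q_\lambda(u):u\in\mathcal H,\ \|u\|_q=1\}.$$
The first lemma is an almost sharp inequality in the manner of Aubin and Cherrier.

**Lemma 1.** For every $\theta>1$ there is $C_\theta$ such that $S_*\|u\|_q^2\le\theta\|u\|^2+C_\theta\|u\|_2^2$ for all $u\in\mathcal H$.

*Proof.* Let $w$ be the extension of $u$. Take finitely many smooth functions $\chi_i(x)$ with $\sum\chi_i^2=1$ on $\overline\Omega$. Choose each one supported either inside $\Omega$, or in a ball where $\partial\Omega$ is a graph of small slope.

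In the second case, flatten the graph by a shear and reflect $\chi_iw$ evenly. The shear preserves volume, and it multiplies the energy by at most $\theta$ if the slope is small enough. The reflection doubles both the energy and $\int|\chi_iu|^q$. In either case (F2) gives $S_*\|\chi_iu\|_q^2\le\theta\mathcal E(\chi_iw)$. Since $\sum\chi_i\nabla\chi_i=0$,
$$S_*\|u\|_q^2\le S_*\sum\|\chi_iu\|_q^2\le\theta\mathcal E(w)+\theta\int w^2\sum|\nabla\chi_i|^2d\mu .$$
Now apply (1). ∎

**Lemma 2.** If $S_\lambda<S_*$, then $(P_\lambda)$ has a solution.

*Proof.* The form $Q_\lambda$ is coercive, so $S_\lambda>0$ by Lemma 1. Take a minimizing sequence with $\|u_n\|_q=1$. Since $\lambda_j\to\infty$, we may assume that $u_n\to u$ weakly in $\mathcal H$, strongly in $L^2$, and almost everywhere. Put $A=\|u\|_q^q\le1$. The Brezis–Lieb lemma [BL] gives $\|u_n-u\|_q^q\to1-A$. By Lemma 1, letting $\theta\downarrow1$,
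$$S_\lambda=Q_\lambda(u)+\lim\|u_n-u\|^2\ge S_\lambda A^{2/q}+S_*(1-A)^{2/q}\ge S_\lambda A+S_*(1-A).$$
Thus $A=1$ and $u$ is a minimizer. So is $|u|$, by (F1) and $\mathcal E(|w|)=\mathcal E(w)$. A positive multiple of $|u|$ solves the equation. Its extension is nonnegative by minimality, and therefore positive by (F3). ∎

By Hölder's inequality, the test function $\varphi_1$ gives $S_\lambda\le(\lambda_1^s-\lambda)|\Omega|^{2s/N}$. This proves (d).

**Lemma 3.** Under the hypotheses of (b) or (c), $S_\lambda<S_*$.

*Proof.* Put the given point of $\Sigma_N$ at the origin. Locally $\Omega=\{x_N>g(x')\}$, where $g(0)=0$, $\nabla g(0)=0$ and $\Delta g(0)=(N-1)H$. Define
$$W_\varepsilon(Z)=\varepsilon^{-m/2}W(Z/\varepsilon),\qquad V=(W_\varepsilon-K\varepsilon^{m/2})_+,\qquad w(x,y)=V(x',x_N-g(x'),y).$$
Given a small $\rho>0$, (2) lets us fix $K$ so that $V$ is supported in $|Z|\le\rho$ for every $\varepsilon$. Then $w\in\mathcal X$. Let $u$ and $U_\varepsilon$ be the traces of $w$ and $W_\varepsilon$.

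By convexity, $(U_\varepsilon-K\varepsilon^{m/2})_+^q\ge U_\varepsilon^q-qK\varepsilon^{m/2}U_\varepsilon^p$, and $\int U_\varepsilon^p=C\varepsilon^{m/2}$. Also, for small $\varepsilon$, we have $V(\cdot,0)\ge U_\varepsilon/2$ on a fixed ball. The shear preserves volume, so
$$\|u\|_q^q\ge\tfrac12\|U\|_q^q-O(\varepsilon^m),\qquad\|u\|_2^2\ge c\,\varepsilon^{2s}L_\varepsilon, \tag{4}$$
where $L_\varepsilon=|\log\varepsilon|$ if $N=4s$, and $L_\varepsilon=1$ otherwise.

The energy is exactly
$$\mathcal E(w)=\int_+\Big(|\nabla V|^2-2(\nabla g\cdot\nabla'V)\,\partial_NV+|\nabla g|^2(\partial_NV)^2\Big)d\mu .$$
The first term is at most $\frac12\int|\nabla W|^2d\mu=S_*(\frac12\|U\|_q^q)^{2/q}$. In the second, $\nabla g=D^2g(0)x'+O(|x'|^2)$, and averaging over rotations of $x'$ replaces $D^2g(0)x'$ by $Hx'$. Put $I_k=\int_+|x|^k|\nabla_xV|^2d\mu$. Then (F1), (3) and (4) give
$$Q_\lambda(u)-S_*\|u\|_q^2\le-2c_NHI_1+C_1I_2+O(\varepsilon^m)-c\lambda\varepsilon^{2s}L_\varepsilon, \tag{5}$$
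with $C_1$ independent of $\rho$ and $\varepsilon$.

*Suppose $H>0$.* Since $I_2\le\rho I_1$, we can fix $\rho$ so that $C_1I_2\le c_NHI_1$. The region $|Z|<\varepsilon$ gives $I_1\ge c\varepsilon$. As $m>1$, the right side of (5) is negative for small $\varepsilon$.

*Suppose $H=0$, $\lambda>0$ and $N\ge4s$.* By (2),
$$I_2\le C\varepsilon^m\int_0^\rho(\varepsilon+r)^{1-m}dr=O(\varepsilon^m+\varepsilon^2|\log\varepsilon|).$$
Both $\varepsilon^m$ and $\varepsilon^2|\log\varepsilon|$ are $o(\varepsilon^{2s}L_\varepsilon)$. So the right side of (5) is again negative for small $\varepsilon$. ∎

Lemmas 2 and 3 give the solutions in (b) and (c). Finally, $H>0$ at a point of $\partial\Omega$ farthest from the origin, so $\alpha_0>0$. If $|\Sigma_D|<\alpha_0$, then $\Sigma_N$ meets $\{H>0\}$. Theorem A is proved. ∎

## 4. Proof of Theorem B

The domain is a rounded half-ball whose base is slightly concave. We first show that solutions can concentrate only at the centre of the base. A Pohozaev inequality then bounds $\lambda$ from below. No bound on the energy of the solutions is assumed.

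We use three more known results. Write $\partial^sV=-\kappa_s\lim_{y\to0}y^{1-2s}\partial_yV$. All solutions are weak solutions, locally in $H^1(\mu)$.

**(F4) Local estimates** [FKS; JLX, §2.2]. Let $B$ be bounded, measurable, symmetric and uniformly elliptic, and let $a$ be bounded. Nonnegative solutions of $\int B\nabla V\cdot\nabla\phi\,d\mu=\int aV\phi\,dx$ satisfy local Harnack and Hölder estimates up to $y=0$. The constants depend on $B$ and $a$ only through their bounds. (The boundary term is treated in [JLX] with $B=I$; that Moser iteration uses only ellipticity.)

**(F5) Entire solutions** [JLX, Theorem 1.5]. A positive solution of $\operatorname{div}(y^{1-2s}\nabla V)=0$ in $\mathbb R^{N+1}_+$ with $\partial^sV=V^p$ on $\mathbb R^N$ has the form $\varepsilon^{-m/2}W((Z-z)/\varepsilon)$, with $z\in\mathbb R^N$ and $\varepsilon>0$.

**(F6) Singular solutions** [CJSX]. A positive solution of the same problem away from the origin, whose trace does not extend continuously to the origin, is radial in $x$.

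### 4.1 The domain

Fix $\delta=1/100$ and $b=\delta^2$. Fix a smooth function $\psi:(0,\infty)\to[0,b]$ such that
$$\psi(\tau)=b\,(1+1/\log\tau)\ \text{ near }0,\qquad\psi=0\ \text{ on }[b,\infty),\qquad|\tau\psi'(\tau)|\le\tfrac12 .$$
Let $R$ be large and put $\eta=1/R$. Set $\tau(x)=|x+Re_N|-R$ and $E=\{\tau>0\}$, the exterior of a ball. Define
$$\Omega=\{x\in E:|x|^2+\psi(\tau(x))<1\},\qquad\Sigma_N=\{\tau=0,\ |x|^2<1-b\},\qquad\Sigma_D=\partial\Omega\setminus\Sigma_N .$$
Thus $\Omega$ agrees with $E$ in $B_{3/4}$, and with the unit ball in $\{\tau\ge b\}$. Extension by zero identifies $\mathcal X$ with the functions in $H^1(E\times\mathbb R_+,\mu)$ that vanish for $x\notin\Omega$.

Near $\Omega$ we have $E=\{x_N>g(x')\}$, where $g=\sqrt{R^2-|x'|^2}-R$. We call $(x',x_N-g(x'))$ the *flat coordinates*. Dilation in these coordinates is generated by the vector field
$$X=x+k(x')e_N,\qquad k=x'\cdot\nabla g-g\le0,\qquad \|k\|_{C^1(B_2)}=O(\eta).$$
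The function $X\cdot\nabla\tau$ vanishes on $\partial E$, and its gradient has norm $1+O(\eta)$. Hence $|X\cdot\nabla\tau|\le2\tau$ on $\overline\Omega$, and
$$X\cdot\nabla\big(|x|^2+\psi(\tau)\big)\ge2(1-b)-1-O(\eta)>0\quad\text{on }\partial\Omega\cap E .$$
It follows that $\partial\Omega\cap E$ is smooth. It also follows that the backward flow of $X$ preserves $\Omega$. This flow contracts $\Omega$ towards $0$, so $\Omega$ is connected.

Near $\Gamma$, put $\xi=|x|^2-1+b$. There $\Omega$ is given by $\tau>0$ for $\xi\le0$, and by $\tau>e^{-b/\xi}$ for $\xi>0$. So $\partial\Omega$ is $C^\infty$ everywhere.

From now on, $u$ is a solution on $\Omega$ with $0\le\lambda\le1$, and $w>0$ is its extension. Both are set to zero for $x\notin\Omega$.

### 4.2 A comparison lemma

First, $u$ is bounded, by the Brezis–Kato argument. Put $w_L=\min(w,L)$, $u_L=\min(u,L)$ and $a=\lambda+u^{p-1}\in L^{N/2s}$. Testing with $ww_L^{2\beta}$ gives
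$$\|uu_L^\beta\|_q^2\le C(1+\beta)\int a\,(uu_L^\beta)^2dx .$$
Splitting $a$ into a bounded part and a part small in $L^{N/2s}$ shows that $u\in L^r$ for all $r<\infty$. Moser iteration of the same inequality then gives $u\in L^\infty$. By minimality, $w\le\|u\|_\infty$.

Second, $w$ is a subsolution even for test functions that do not vanish on $\Sigma_D$:
$$\mathcal E(w,\phi)\le\int f(u)\phi\,dx\qquad\text{for all }0\le\phi\in H^1(\Omega\times\mathbb R_+,\mu). \tag{6}$$
To see this, test the equation with $\min(\phi,jw)\in\mathcal X$, discard the nonnegative term $j\int_{\{\phi\ge jw\}}|\nabla w|^2d\mu$, and let $j\to\infty$.

Call $(O,v)$ a *comparison pair* if the following hold:

* $O$ is connected and relatively open in $\Omega\times[0,\infty)$;
* $v\in H^1(O,\mu)$, $\ 0\le v\le\|u\|_\infty$, $\ v\not\equiv w$ in $O$, and $(v-w)_+1_O\in\mathcal X$;
* $\int_O\nabla v\cdot\nabla\phi\,d\mu\le\int f(v)\phi\,dx$ for all $0\le\phi\in\mathcal X$ that vanish outside $O$.

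The next lemma is the small-measure form of the moving plane method [GNN, BeN].

**Lemma 4.** Let $(O_i,v_i)$ be comparison pairs indexed by a connected metric space, and put $h_i=(v_i1_{O_i})(\cdot,0)$. Suppose that $i\mapsto h_i$ is continuous in measure and that $\inf_i|\{h_i>u\}|=0$. Then $v_i\le w$ in $O_i$ for every $i$.

*Proof.* Let $\phi_i=(v_i-w)_+1_{O_i}$, and let $\Lambda$ be the Lipschitz constant of $f$ on $[0,\|u\|_\infty]$. By Hölder's inequality and Lemma 1,
$$\mathcal E(\phi_i)\le\Lambda\int\phi_i^2dx\le C\Lambda\,|\{h_i>u\}|^{2s/N}\,\mathcal E(\phi_i).$$
So $\phi_i=0$ whenever $|\{h_i>u\}|$ is below a fixed positive number. The set $\{i:\phi_i=0\}=\{i:h_i\le u\text{ a.e.}\}$ is therefore nonempty and closed.

If $i$ belongs to this set, then (F3), applied to $w-v_i$, gives $h_i<u$ almost everywhere in $\Omega$. Hence $|\{h_{i'}>u\}|\to0$ as $i'\to i$. So the set is also open. ∎

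In the rest of the paper, the constants $c,C$ and the required size of $R$ depend only on $N$ and $s$.

### 4.3 Monotonicity

**Lemma 5.** On each sphere $\{\tau=\text{const}\}$, the function $w(\cdot,y)$ is a nonincreasing function of $|x|$. In particular, it is radial in $x'$. Moreover, $\partial_Nw\le0$ where $x_N\ge\delta$.

*Proof.* Let $\sigma$ be the reflection in the plane $\{x\cdot e=t\}$, where $|e|=1$ and $t>0$. Then
$$|\sigma x|^2=|x|^2+4t(t-x\cdot e). \tag{7}$$
Set $O=(\Omega\cap\{x\cdot e<t\})\times[0,\infty)$ and $v(x,y)=w(\sigma x,y)$. We prove that $v\le w$ in $O$ for two families of planes:

* **(I)** $e\cdot e_N<0$ and $t=-Re\cdot e_N$, so that the plane passes through $-Re_N$;
* **(II)** $\delta\le t\le1$ and $|e-e_N|\le t^2/100$.

This suffices. If two points have the same $\tau$ and different norms, their bisecting plane belongs to (I). Together with continuity, this gives the first assertion. Family (II) with $e=e_N$ gives the last one.

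Both families are connected. Both contain planes with $t\ge1$, for which $v=0$ in $O$. By Lemma 4, we only need to check that $(O,v)$ is a comparison pair.

*Geometry.* On the plane, $X\cdot e=t+k\,e\cdot e_N>0$ in both cases. So the backward flow of $X$ preserves $\Omega\cap\{x\cdot e<t\}$, and $O$ is connected.

There is a point of $\partial\Omega\cap\partial B_1$ with $x\cdot e<t$: take $e_N$ in (I), and a point of height $t/2$ in (II). By (7), $v=0<w$ in $O$ near that point. So $v\not\equiv w$.

Next we show that if $x\in E$, $x\cdot e<t$ and $\sigma x\in\Omega$, then $x\in\Omega$. In (I) this follows from (7) and $\tau(\sigma x)=\tau(x)$. In (II) it follows from (7) if $\tau(x)\ge b$. If instead $\tau(x)<b$, then $x_N<b$, so $x\cdot e\le t/2$, and (7) gives $|x|^2<1-2t^2<1-b$.

The function $v$ is in $H^1(\mu)$ over $E\cap\{x\cdot e<t\}$. In (I) this holds because $\sigma E=E$, and in (II) because $\overline{\Sigma_N}\subset\{x\cdot e<t\}$. On this region $v$ vanishes for $x\notin\Omega$, and it equals $w$ on the plane. Hence $(v-w)_+1_O\in\mathcal X$.

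*The subsolution inequality.* In (I), apply (6) to $\phi\circ\sigma$.

In (II) we use a finite downward induction on $t_0\in[\delta,1]$. Assume that $v\le w$ is known for all planes of (II) with $t\ge\frac32t_0$. This is vacuous for $t_0=1$. Consider a plane of (II) with $t\ge t_0$.

Let $x\in\Omega$ with $\tau(x)<\eta$, and put $n=\nabla\tau(x)$. Then $n=e_N+O(\eta)$ and $x\cdot n=O(\eta)$. Set $\tilde e=2(n\cdot e)e-n$ and $\tilde t=\sigma x\cdot\tilde e$. For large $R$,
$$\tilde t=2t\,n\cdot e-x\cdot n\ge1.9\,t,\qquad|\tilde e-e_N|\le\frac{t^2}{50}+O(\eta)\le\frac{\tilde t^{\,2}}{100}.$$
If $\sigma x\in\Omega$, then $\tilde t<1$, so the induction hypothesis applies to the plane $(\tilde e,\tilde t)$. That plane passes through $\sigma x$. Therefore
$$\nabla_xv(x,y)\cdot\nabla\tau(x)=-\partial_{\tilde e}w(\sigma x,y)\ge0 .$$
Where $\sigma x\notin\Omega$, we have $\nabla v=0$ almost everywhere. So $\chi_j=\min(1,j\tau)$ satisfies $\nabla v\cdot\nabla\chi_j\ge0$ in $O$ for large $j$.

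Now let $0\le\phi\in\mathcal X$ vanish outside $O$. The product $\phi\chi_j$ vanishes on all of $\partial\Omega\times\mathbb R_+$, so its reflection is admissible in (6). This gives
$$\int_O\chi_j\nabla v\cdot\nabla\phi\,d\mu\le\int_O\nabla v\cdot\nabla(\phi\chi_j)\,d\mu\le\int f(v)\phi\chi_j\,dx .$$
Let $j\to\infty$. Lemma 4, applied to the planes of (II) with $t\ge t_0$, completes the induction step. ∎

Consequently, every point of $\Omega\cup\Sigma_N$ starts a *monotone path*, along which $u$ does not decrease. The path follows its sphere $\{\tau=\text{const}\}$ to the $x_N$-axis. If it arrives above $\delta e_N$, it then descends to $\delta e_N$.

### 4.4 Concentration can occur only at the origin

Let $\hat w,\hat u$ denote $w,u$ in flat coordinates, extended evenly in $x_N$. For test functions supported in $|x|<2/3$,
$$\int B\nabla\hat w\cdot\nabla\phi\,d\mu=\int f(\hat u)\phi\,dx,\qquad|B-I|\le C\eta|x|. \tag{8}$$

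**Lemma 6.** For large $R$, we have $\hat u(x)\le C|x|^{-m/2}$ whenever $0<|x|\le1/3$.

*Proof.* Otherwise there are $R_n\to\infty$, solutions $u_n$ and points $|x_n|\le1/3$ with $|x_n|^{m/2}\hat u_n(x_n)\to\infty$. We pass to subsequences freely and mostly omit the index $n$.

*Step 1: a bubble forms away from the boundary.* Let $z$ maximize $(|x_n|/2-|x-x_n|)^{m/2}\hat u(x)$ over $|x-x_n|\le|x_n|/2$. Put $\ell=|x_n|/2-|z-x_n|$ and $\varepsilon=\hat u(z)^{-2/m}$. Then
$$|z|\ge\ell,\qquad \ell/\varepsilon\to\infty,\qquad\hat u\le2^{m/2}\hat u(z)\ \text{ on }B_{\ell/2}(z).$$
By (8), (F4) and (F5), the functions $\varepsilon^{m/2}\hat w(z+\varepsilon Z)$ converge locally uniformly to a bubble. This bubble equals $1$ at the origin and tends to $0$ at infinity.

By evenness we may write $z=(z',d)$ with $d\ge0$. On the monotone path from $z$ we have $\hat u\ge\hat u(z)$, so the decay of the bubble forces the path to stay within $O(\varepsilon)$ of $z$. Hence $|z'|=O(\varepsilon)$ and $d\le2\delta$. Since $|z|/\varepsilon\to\infty$, we also get $d/\varepsilon\to\infty$.

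Move $z$ by $O(\varepsilon)$, multiply $\varepsilon$ by a constant, and return to the original coordinates. We obtain
$$\varepsilon^{m/2}w(z+\varepsilon Z)\to W(Z)\ \text{ locally uniformly},\qquad|z'|+\varepsilon=o(d),\qquad d\le3\delta. \tag{9}$$

*Step 2: the Neumann boundary raises the tail of the bubble.* Let $z^*=z-2de_N$ and
$$\Phi(Z)=|Z-z|^{-m}+\tfrac12|Z-z^*|^{-m}-\tfrac12(3d)^{-m}.$$
Away from its poles, $\operatorname{div}(y^{1-2s}\nabla\Phi)=0$ and $\partial^s\Phi=0$. On $|Z-z|=11d$ we have $\Phi\le\frac32(9d)^{-m}-\frac12(3d)^{-m}<0$.

Within $|Z-z|\le11d$, the lateral boundary lies in $\Sigma_N\times\mathbb R_+$. There $x_N=o(d)$ and $\nabla\tau=e_N+o(1)$, so
$$\nabla_x\Phi\cdot\nabla\tau=md\,|Z-z|^{-m-2}\big(\tfrac12+o(1)\big)>0 .$$
Thus the outward normal derivative of $\Phi$ is negative.

Fix $\theta<1$. By (2) and (9), there is a fixed large $L$ such that $w>\theta c_0\varepsilon^{m/2}\Phi$ on $|Z-z|=L\varepsilon$ for large $n$. Testing with $(\theta c_0\varepsilon^{m/2}\Phi-w)_+$ on the region $L\varepsilon<|Z-z|<11d$, $x\in\Omega$, shows that $w\ge\theta c_0\varepsilon^{m/2}\Phi$ there.

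On $|Z-z|=d/2$ we have $\Phi\ge\big(1+\frac12(5^{-m}-6^{-m})\big)(d/2)^{-m}$. Taking $\theta$ close to $1$, we find a constant $A>1$ such that
$$w\ge A^{2m}c_0\,\varepsilon^{m/2}(d/2)^{-m}\qquad\text{on }|Z-z|=d/2. \tag{10}$$

*Step 3: moving spheres,* as in [LZ]. For $0<r\le A\varepsilon$, set
$$O_r=\{r<|Z-z|<d/2,\ y\ge0\},\qquad v_r(Z)=\Big(\frac r{|Z-z|}\Big)^mw\Big(z+\frac{r^2(Z-z)}{|Z-z|^2}\Big).$$
The Kelvin transform $v_r$ solves the interior equation, and in $O_r$
$$\partial^sv_r=\lambda(r/|x-z|)^{4s}v_r+v_r^p\le f(v_r).$$
On the inner hemisphere, $v_r=w$. On the outer one, (9) and (10) give
$$v_r\le A^m(c_0+o(1))\,\varepsilon^{m/2}(d/2)^{-m}<w .$$
So $(O_r,v_r)$ is a comparison pair. Also, $v_r(\cdot,0)1_{O_r}\to0$ in measure as $r\to0$. Lemma 4 gives $v_{A\varepsilon}\le w$. Passing to the limit with (9),
$$(A/|x|)^m\,U(A^2x/|x|^2)\le U(x)\qquad\text{for }|x|>A .$$
Multiply by $|x|^m$ and let $|x|\to\infty$. This gives $A^m\le1$, a contradiction. ∎

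For $0<\rho\le1/8$, let $\mathcal A_\rho=\{\rho/2<|Z|<\rho,\ x_N>0,\ y>0\}$. Lemma 6 gives $f(\hat u)/\hat u\le C|x|^{-2s}$ for $|x|\le1/3$. So (F4) and scaling give
$$\sup_{\mathcal A_\rho}\hat w\le C\inf_{\mathcal A_\rho}\hat w. \tag{11}$$
We next show that (3) almost holds for $\hat w$ on small shells. Put $\gamma=(1-\eta^2|x'|^2)^{-3/2}$.

**Lemma 7.** There is $\rho_0=\rho_0(N,s)\in(0,1/8]$ such that, for $\rho\le\rho_0$,
$$\int_{\mathcal A_\rho}\gamma\,(x'\cdot\nabla'\hat w)\,\partial_N\hat w\,d\mu\ \ge\ c_N\int_{\mathcal A_\rho}|x|\,|\nabla_x\hat w|^2d\mu-\frac{c_N}2\int_{\mathcal A_\rho}\frac{\hat w^2}{|Z|}\,d\mu .$$

*Proof.* Suppose this fails along a sequence of domains, solutions and radii $\rho_n\to0$. Put $V_n(Z)=\hat w_n(\rho_nZ)/\hat u_n(\rho_ne_N)$.

By (8), Lemma 6 and (F4), a subsequence converges locally uniformly away from the origin to a positive solution of
$$\operatorname{div}(y^{1-2s}\nabla V)=0,\qquad\partial^sV=\beta V^p\ \text{ on }\mathbb R^N\setminus\{0\},$$
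where $\beta=\lim\rho_n^{2s}\hat u_n(\rho_ne_N)^{p-1}\in[0,\infty)$. The coefficient matrices converge locally uniformly to $I$. Testing the difference of the equations with $\zeta^2(V_n-V)$, for a cut-off $\zeta$, shows that the gradients converge in $L^2_{\rm loc}(\mu)$ away from the origin.

By (3), we reach a contradiction once we know that $V$ is radial in $x$.

Suppose $\beta>0$, and multiply $V$ by a constant so that $\beta=1$. If the trace has no continuous extension to $0$, apply (F6). Otherwise $V$ is bounded near $0$, by (11). A point has zero $\mu$-capacity because $m>0$, so $V$ is an entire solution. By (F5) it is a bubble. It is radial in $x'$ and even in $x_N$, so its centre is $0$.

Suppose $\beta=0$. We use an argument from the proof of Bôcher's theorem in [ABR]. Let $\overline V$ be the average of $V$ over rotations of $x$. Harnack's inequality on hemispheres gives $V\ge c\overline V$, with one constant $c>0$ for all nonnegative solutions of this linear problem. Take the largest such $c\le1$. Applying the inequality to $V-c\overline V$ gives $V\ge(c+c(1-c))\overline V$. Hence $c=1$ and $V=\overline V$. ∎

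### 4.5 The Pohozaev inequality

Let $M$ be the value of $w$ at $x=0$, $y=1$. Put
$$P=\int_+\gamma\,(x'\cdot\nabla'\hat w)\,\partial_N\hat w\,d\mu .$$

**Lemma 8.** $\ s\lambda\int_\Omega u^2\ge cM^2+\eta P$.

*Proof.* We use a one-sided variation, which needs no regularity at $\Gamma$. For $t\ge0$ define $w_t$ by $\hat w_t(Z)=\hat w(e^tZ)$, and let $u_t$ be its trace. The backward flow of $X$ preserves $\Omega$, so $w_t\in\mathcal X$. The equation gives
$$\mathcal E(w_t)-\mathcal E(w)=2\int f(u)(u_t-u)\,dx+\mathcal E(w_t-w). \tag{12}$$
We divide by $t$ and let $t\downarrow0$ in each term.

*The left side.* A change of variables gives
$$\mathcal E(w_t)=e^{-mt}\int_+\Big(\big|\nabla'\hat w-\partial_N\hat w\,(\nabla g)(e^{-t}x')\big|^2+(\partial_N\hat w)^2+(\partial_y\hat w)^2\Big)d\mu .$$
We have $D^2g(x')\,x'=-\eta\gamma x'$ and $x'\cdot\nabla g\le0$. So the derivative at $t=0$ is
$$-m\mathcal E(w)-2\eta P+2\eta\int_+\gamma\,(x'\cdot\nabla g)(\partial_N\hat w)^2d\mu\ \le\ -m\mathcal E(w)-2\eta P .$$

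*The first term on the right.* Since $f(u)\in L^2$, we have $\sum\lambda_j^{2s}a_j^2<\infty$. As $2s>1$, it follows that $u\in H^1(\Omega)$, with zero trace on $\Sigma_D$. Let $F(u)=\int_0^uf$. The derivative of this term is
$$2\int_{\{x_N>0\}}x\cdot\nabla F(\hat u)\,dx=-2N\int_\Omega F(u).$$

*The last term.* For small $t$, the function $w_t$ vanishes on the layer
$$1-t/2<|x|<1,\qquad|x-e_N|<1/4,\qquad1<y<2 .$$
Near this layer, the domain and the equation do not depend on $R$, and the equation is smooth and uniformly elliptic. Harnack's inequality and Hopf's lemma give $|\nabla w|\ge cM$ on the face $|x|=1$. Therefore $\liminf_{t\downarrow0}\mathcal E(w_t-w)/t\ge cM^2$.

Now (12) yields $N\int F(u)-\frac m2\mathcal E(w)\ge cM^2+\eta P$. Since $\mathcal E(w)=\int(\lambda u^2+u^q)$, the left side equals $s\lambda\int u^2$. ∎

### 4.6 Conclusion

By Lemma 6 and a Harnack chain, $\hat w\le CM$ on $\rho_0/2\le|Z|\le1/8$. Every monotone path that starts in $|x|\ge1/8$ crosses the sphere $|x|=1/8$. So on the whole region $|x|\ge\rho_0/2$ we have both $\hat u\le CM$ and $\hat u\le C$.

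Take a cut-off $\zeta$ which, in flat coordinates, vanishes for $|Z|\le\rho_0/2$ and equals $1$ for $|Z|\ge\rho_0$. Testing the equation with $\zeta^2w$ gives
$$\mathcal E(\zeta w)=\int\zeta^2uf(u)\,dx+\int w^2|\nabla\zeta|^2d\mu\le CM^2. \tag{13}$$

Put $J=\int_+1_{\{|Z|<\rho_0\}}\,\hat w^2|Z|^{-1}d\mu$. The identity $\operatorname{div}(x/|x|)=(N-1)/|x|$, with $N\ge3$, gives the Hardy inequality
$$J\le\int_+\frac{\hat w^2}{|x|}\,d\mu\le\int_+|x|\,|\nabla_x\hat w|^2d\mu .$$
Sum Lemma 7 over $\rho=2^{-j}\rho_0$, $j\ge0$. On $|Z|>\rho_0$ use (13), noting that $|x|\le2$ on the support of $\hat w$. With the Hardy inequality, this gives
$$P\ge\tfrac12c_NJ-CM^2. \tag{14}$$

By (11), for $\rho\le\rho_0$,
$$\int_{\rho/2<|x|<\rho}\hat u^2dx\le C\rho^{2s-1}\int_{\mathcal A_\rho}\frac{\hat w^2}{|Z|}\,d\mu .$$
Since $2s>1$, summing over the same shells and adding the outer region gives
$$\int_\Omega u^2\le C(J+M^2). \tag{15}$$

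Finally, combine Lemma 8, (14) and (15). For large $R$,
$$s\lambda\int_\Omega u^2\ \ge\ (c-C\eta)M^2+\tfrac12c_N\eta J\ \ge\ c'\eta\int_\Omega u^2 .$$
So every solution with $0\le\lambda\le1$ has $\lambda\ge c'/(sR)$. This proves Theorem B. ∎
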